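# Sum-capacity of Arbitrary Interference Networks with a Local View: Logarithmically Many Rounds Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract**

Nodes in a large wireless network must choose their codes after seeing only the nearby channel gains. We determine how much of the sum-capacity survives this restriction in a general $K$-user interference network, when the gains are learnt by $d$ rounds of message passing. The results apply to all coding schemes and do not require the capacity region, which is unknown.

We obtain three main results. First, in both the deterministic and the Gaussian model, the fraction of the sum-capacity that can be guaranteed on every network is $K^{-\Theta(1/d)}$ for $1\le d\le K^{1/4}$. Hence $\Theta(\epsilon^{-1}\log K)$ rounds are necessary and sufficient to obtain a fraction $1-\epsilon$. Second, when many users share each site, we find the loss for every layout of the sites to within a factor of its maximum degree, and exactly for chordal layouts. This identifies the bounded-degree layouts for which a fixed number of rounds is nearly optimal. Third, in the Gaussian model, order $\log K$ rounds are needed even on almost every regular network of large constant degree, unless an additive loss that grows with the degree is tolerated.

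## I. Introduction

The capacity of a wireless network is normally defined for nodes that know every channel gain. In a large network, each node knows only the gains in its own neighborhood, and neighboring nodes know different things. Aggarwal, Liu and Sabharwal [1] measured this knowledge by the number of rounds of a message passing protocol. They showed that one and a half rounds are enough on the Z-channel, and that the same knowledge forces an unbounded loss on the double Z-channel. The general question behind their work is: *how many rounds does an arbitrary network need before distributed decisions come close to the global optimum?*

Aggarwal, Avestimehr and Sabharwal [2] introduced the *normalized sum-capacity*, the fraction of the sum-capacity that a local strategy can guarantee. They computed it for several families of networks, mainly with one or two hops of knowledge. They also proposed scheduling sub-networks that are small enough to operate optimally, and showed that coding sometimes does better. Distributed versions of this schedule are studied in [3], and two-user rate regions in [4]. To our knowledge, the dependence on the number of rounds was not known for general networks.

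The closest results of a general nature come from distributed computing. Approximating a maximum independent set to a constant factor takes $\Omega(\log K)$ rounds [5], and a factor $1-\epsilon$ takes $\Omega(\epsilon^{-1}\log K)$ rounds [6]; see also [7]. These bounds restrict interference avoidance on an unknown graph. They do not restrict nodes that know the connectivity and that may align or decode interference.

Our results are as follows.

1) *The worst-case network*: Let $\alpha_K^*(d)$ be the smallest normalized sum-capacity of a $K$-user connectivity after $d$ rounds. For large $K$ and $1\le d\le K^{1/4}$, we prove in both channel models that
$$K^{-3/d}\ \le\ \alpha_K^*(d)\ \le\ K^{-1/(800d)} .$$
The strategy needs only the value of $K$ as side information and has no additive loss. The converse allows known connectivity, fully informed receivers, and any additive loss that is independent of the gains.

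2) *Dense networks*: Suppose that the users are placed at the vertices of a graph $G$ of maximum degree $\Delta$, with many users per vertex. For every $G$ and $d$, no strategy reduces the loss of sub-network scheduling by more than a factor $\Delta$. If $G$ is chordal, scheduling is exactly optimal.

3) *Sparse Gaussian networks*: On almost every $\Delta$-regular connectivity, every strategy with fewer than about $\frac14\log_\Delta K$ rounds has a state in which it delivers $O(\Delta^{-1/24})$ bits per user. In the same state, global knowledge delivers $\Omega(\log\Delta)$ bits per user.

We add two comments on the methods. The strategy combines the scheduling principle of [2] with a known random partition [8], [9], in the tradition of [10]. The main contribution lies in the converses. The first of them hides one globally good group of users among many groups that look equally good locally. The second shows that many weak interferers act as noise with an explicit covariance, whatever their codebooks.

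Section II gives the model, Section III the strategy, and Section IV a general outer bound. Sections V, VI and VII prove the three results in turn, and Section VIII concludes.

## II. Problem Formulation

### A. Channel Models

User $k\in\{1,\dots,K\}$ consists of a transmitter $\mathsf T_k$ and a receiver $\mathsf D_k$. The *connectivity* $\mathsf E$ is a set of transmitter-receiver links that contains all the direct links $(\mathsf T_k,\mathsf D_k)$. A *state* $H$ gives each link of $\mathsf E$ a gain $H_{kj}\ge 0$. Links outside $\mathsf E$ have gain zero.

*1) Deterministic Model* [11]: The inputs are bit strings and the gains are integers. The $H_{kj}$ most significant bits of $X_k$ arrive on the lowest $H_{kj}$ levels of $Y_j$. Bits on the same level are added modulo two.

*2) Gaussian Model*: Here $Y_j=\sum_k\sqrt{H_{kj}}\,X_k+Z_j$, where $Z_j$ is white complex Gaussian noise of unit variance. Each input has average power at most one.

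Messages are independent and uniform, and rates are in bits. We write $C_{sum}(H)$ for the sum-capacity when all nodes know $H$.

### B. Local View

A link is *within $h$ hops* of a node if it lies on a path of at most $h$ links that starts at that node. By *$d$ rounds*, with $d\ge1$, we mean $d$ full rounds of the protocol in [1] followed by its closing half round. Each transmitter then knows the links within $2d$ hops, with their gains and the identities of their end nodes. Each receiver knows the links within $2d+1$ hops, and so knows everything that its own transmitter knows.

The *conflict graph* joins two users if the transmitter of either has a link to the receiver of the other. Let $B(v,\rho)$ denote the ball of radius $\rho$ around $v$. The transmitters of adjacent users are two hops apart. Hence user $v$ knows every link that touches a user in $B(v,d-1)$.

### C. Normalized Sum-capacity

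In a *strategy*, for each block length $n$, each transmitter chooses its codebook and each receiver its decoder. These choices depend only on the node's identity, its view and the side information. The rates must converge to limits $R_k$, and the error probabilities must vanish in every state. In particular, $R_k$ is a function of the view of $\mathsf T_k$.

**Definition 1** ([2])**.** *A strategy achieves the fraction $\alpha$ with slack $\tau$ if*
$$\sum_k R_k\ \ge\ \alpha\,C_{sum}(H)-\tau\qquad\text{for every state }H .$$
*The normalized sum-capacity $\alpha^*(\mathsf E,d)$ is the supremum of the fractions achievable with $d$ rounds and some finite slack, when all nodes know $\mathsf E$. We write $\alpha_K^*(d)$ for its minimum over all $K$-user connectivities.*

Our converses use only the restriction on the transmitters. Except in Section VII, all statements hold in both channel models.

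## III. A Strategy for Every Network

We use the following form of [2, Theorem 1].

**Lemma 1.** *Divide time into slots. In each slot, let the active users be partitioned into clusters, with no links between different clusters. Suppose that every user knows whether it is active and, if so, knows its cluster and all gains inside it. If every user is active for at least a fraction $\alpha$ of the time, then $\alpha$ is achievable with zero slack.*

*Proof:* Fix in advance, for every labeled gain matrix, a sequence of codes that achieves its sum-capacity. Each cluster uses the codes for its own matrix.

Let $(R_k^*)$ be achievable in the whole network with global knowledge. A cluster $C$ in isolation supports $(R_k^*)_{k\in C}$, because its receivers could simulate the missing interference. Its sum-capacity is therefore at least $\sum_{k\in C}R_k^*$. Averaging over the slots gives a sum-rate of at least $\alpha\sum_kR_k^*$. ∎

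**Theorem 1** (Achievability)**.** *Let $p=\lceil d/3\rceil$. There is a strategy with $d$ rounds and side information $\{K\}$ which, on every connectivity and in every state, achieves*
$$\sum_kR_k\ \ge\ \Big(\max_v|B(v,p)|\Big)^{-1/p}C_{sum}\ \ge\ K^{-3/d}\,C_{sum}.$$

*Proof:* We time-share over the partitions of [8], [9]. There is one slot for each radius $\rho\in\{0,\dots,p-1\}$ and each ordering of the $K$ identities. In that slot, the *leader* of $v$ is the first user of $B(v,\rho+1)$ in the ordering. User $v$ is active if its leader lies in $B(v,\rho)$. A cluster consists of the active users with a common leader.

Let $u$ and $v$ be adjacent and active. The leader of $u$ lies in $B(u,\rho)\subseteq B(v,\rho+1)$, so it comes no earlier than the leader of $v$. By symmetry the two leaders coincide. Hence there are no links between clusters.

The cluster of $v$ lies in $B(v,2\rho)$. The leader and the activity of a user $u$ are determined by the links that touch $B(u,\rho)$. So $v$ needs only the links that touch $B(v,3\rho)$, and it knows them because $3\rho\le d-1$.

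By the inequality of arithmetic and geometric means, $v$ is active for a fraction
$$\frac1p\sum_{\rho=0}^{p-1}\frac{|B(v,\rho)|}{|B(v,\rho+1)|}\ \ge\ |B(v,p)|^{-1/p}$$
of the time. Lemma 1 completes the proof. ∎

## IV. An Outer Bound

### A. Networks of Sites

Let $G$ be a graph with vertex set $V$, whose vertices we call *sites*. The connectivity $G^{(m)}$ has $m$ users at each site. A transmitter and a receiver are linked exactly when their sites are equal or adjacent. From now on, balls are taken in $G$, and
$$r=2d-1 .$$

In $G^{(m)}$, each hop moves by at most one edge of $G$, and a hop may also stay within a site. Hence, after $d$ rounds, a transmitter at site $v$ knows exactly the links that enter receivers at sites in $B(v,r)$.

For a gain $g$, put $c_L(g)=g$ in the deterministic model and $c_L(g)=\log_2(1+Lg)$ in the Gaussian model. In both cases $c_1(g)/c_L(g)\to1$ as $g\to\infty$.

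**Lemma 2.** *Consider at most $L$ users such that all direct and cross links among them are present and have gain $g$. Their sum-rate is at most $c_L(g)$.*

*Proof:* Consider an observer who receives only these users, each with gain $g$. By simulating the other transmitters, it can imitate any one of their receivers. It can therefore decode all of their messages, and the multiple access bound applies. ∎

### B. Hiding a Good Group of Users

We split the users into colors that interfere with each other but not internally. One color has working direct links everywhere, and the others only on prescribed sets of sites. The roles of the colors are assigned at random.

**Theorem 2** (Outer Bound)**.** *Let $A_1,\dots,A_L$ be subsets of $V$, repetitions allowed, with $A_1=V$. Let $w_v\ge0$ be integer weights, not all zero, and let $m\ge L\max_vw_v$. Then there are numbers $x_i(v)\ge0$ such that:*

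(a) *$x_i(v)=0$ if $v\notin A_i$;*

(b) *$x_i(v)=x_k(v)$ if $A_i\cap B(v,r)=A_k\cap B(v,r)$;*

(c) *$\sum_i\max_{v\in Q}x_i(v)\le1$ for every nonempty clique $Q$ of $G$;*

(d) *$\sum_vw_v\sum_ix_i(v)\ge\alpha^*(G^{(m)},d)\sum_vw_v$.*

*Proof:* Take a strategy that achieves a fraction $\alpha\ge0$ with slack $\tau$, and fix a gain $g>0$. Label $Lw_v$ of the users at site $v$ as $(v,z,j)$, with *color* $z\in\{1,\dots,L\}$ and $j\in\{1,\dots,w_v\}$. All links of unlabeled users have gain zero. A cross link between labeled users has gain $g$ if their colors differ, and gain zero otherwise.

For a permutation $\pi$ of the colors, define the state $H^\pi$ by giving user $(v,\pi(i),j)$ direct gain $g$ if $v\in A_i$, and direct gain zero otherwise. The users of color $\pi(1)$ all have direct gain $g$ and do not interfere with each other. Therefore
$$C_{sum}(H^\pi)\ \ge\ c_1(g)\sum_vw_v. \tag{1}$$

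Let $\pi$ be uniformly random, and define
$$x_i(v)=\frac{1}{c_L(g)}\,\mathbb E_\pi\Big[\frac1{w_v}\sum_{j=1}^{w_v}R_{(v,\pi(i),j)}(H^\pi)\Big],$$
with $x_i(v)=0$ when $w_v=0$.

Property (a) holds because a user with direct gain zero has rate zero.

For (b), let $\pi'$ be obtained from $\pi$ by exchanging the values $\pi(i)$ and $\pi(k)$. The states $H^\pi$ and $H^{\pi'}$ differ only in direct gains at sites outside $B(v,r)$. Every transmitter at $v$ thus has the same view in both, and
$$R_{(v,\pi(i),j)}(H^\pi)=R_{(v,\pi'(k),j)}(H^{\pi'}).$$
Since $\pi'$ is also uniform, (b) follows.

For (c), choose $v_i\in Q$ to maximize $x_i$, and discard the indices for which the maximum is zero. For any $\pi$ and any choice of the $j_i$, the users $(v_i,\pi(i),j_i)$ have distinct colors. Their sites are equal or adjacent, and their direct gains in $H^\pi$ equal $g$. By Lemma 2, their rates sum to at most $c_L(g)$. Averaging over $\pi$ and the $j_i$ gives (c).

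Finally, (1) and Definition 1 give
$$\sum_vw_v\sum_ix_i(v)\ \ge\ \frac{\alpha\,c_1(g)\sum_vw_v-\tau}{c_L(g)} .$$
The solutions of (a)–(c) form a compact set that does not depend on $g$ or $\alpha$. Letting $g\to\infty$, and then $\alpha\to\alpha^*(G^{(m)},d)$, gives (d). ∎

## V. The Worst-case K-user Network

We apply Theorem 2 to the line graph of a graph with no short cycles.

**Lemma 3.** *Let $\Lambda$ be a graph with $\nu$ vertices, $\mu\ge1$ edges, and no cycle of length less than $4d$. If $K\ge2\mu^3$, then $\alpha_K^*(d)\le(\nu+1)/\mu$.*

*Proof:* The sites are the edges of $\Lambda$, and two sites are adjacent in $G$ if they share an endpoint. Take all weights equal to one. Let the list consist of $A_1=V$ and $\mu$ copies of each ball $B(c,r)$, $c\in V$. Then $L=\mu^2+1$, and $G^{(L)}$ has at most $2\mu^3$ users. Add isolated users with zero gain to bring the total to $K$. Let $x$ be given by Theorem 2.

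At site $v$, the set $A_1$ looks the same as the $\mu$ copies of $B(v,r)$. By (b), and by (c) with $Q=\{v\}$, we have $x_1(v)\le1/(\mu+1)$. Hence
$$\sum_vx_1(v)\le1. \tag{2}$$

Next, each ball $B(c,r)$ is a forest in $\Lambda$. To see this, grow a breadth-first tree from the edge $c$, with both endpoints of $c$ at depth zero. Every edge of the ball has an endpoint of depth at most $r-1$. If such an edge were not in the tree, it would close a cycle of length at most $2r+1=4d-1$.

Root this forest and assign each edge to its endpoint farther from the root. No vertex receives two edges. Let $Q_y$ be the set of edges at a non-isolated vertex $y$ of $\Lambda$; it is a clique of $G$. By (a),
$$\sum_vx_i(v)\ \le\ \sum_y\max_{v\in Q_y}x_i(v)\qquad(i\ge2).$$
Summing over $i\ge 2$ and applying (c) to each $Q_y$ gives $\sum_{i\ge2}\sum_vx_i(v)\le\nu$. Together with (2) and (d), this yields $\mu\,\alpha^*(G^{(L)},d)\le\nu+1$. ∎

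**Theorem 3** (The Cost of a Local View)**.** *There is an absolute constant $K_0$ such that, for all $K\ge K_0$ and $1\le d\le K^{1/4}$,*
$$K^{-3/d}\ \le\ \alpha_K^*(d)\ \le\ K^{-1/(800d)} .$$

*Proof:* The lower bound is Theorem 1. The upper bound follows from Lemma 3, using the graphs constructed in Appendix A. ∎

**Corollary 1.** *Let $K$ be sufficiently large and $0<\alpha\le1-K^{-1/5}$. The least number of rounds $d^*\ge 1$ for which $\alpha_K^*(d^*)\ge\alpha$ satisfies*
$$\frac{\ln K}{800\ln(1/\alpha)}\ \le\ d^*\ \le\ \Big\lceil\frac{3\ln K}{\ln(1/\alpha)}\Big\rceil .$$

*Proof:* Theorem 1 gives the upper bound, which is at most $K^{1/4}$. Theorem 3 therefore applies at $d=d^*$ and gives the lower bound. ∎

Thus every fixed fraction of the sum-capacity costs $\Theta(\log K)$ rounds. A fraction $1-\epsilon$, with $K^{-1/5}\le\epsilon\le1/2$, costs $\Theta(\epsilon^{-1}\log K)$ rounds. With a fixed number of rounds, the loss can be polynomial in $K$.

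## VI. Dense Networks with an Arbitrary Layout

We now fix the layout $G$ and ask for a guarantee that holds for any number of users per site. Define
$$\alpha_\infty^*(G,d)=\inf_m\alpha^*(G^{(m)},d).$$

Call $U\subseteq V$ *admissible* if any two sites in the same connected component of the subgraph induced by $U$ are within distance $r$ in $G$. Let
$$\phi_r(G)=\max\ \min_{v\in V}\Pr[v\in U],$$
where the maximum is over distributions on admissible sets. This is the fraction obtained by scheduling groups of sites whose members can all see each other.

**Theorem 4** (Dense Networks)**.** *For every graph $G$ of maximum degree $\Delta\ge1$ and every $d\ge1$, with $r=2d-1$,*
$$\frac{1-\phi_r(G)}{\Delta}\ \le\ 1-\alpha_\infty^*(G,d)\ \le\ 1-\phi_r(G).$$
*If $G$ is chordal, for example a tree or an interval graph, then $\alpha_\infty^*(G,d)=\phi_r(G)$.*

*Proof:* Lemma 1, with the components of $U$ as clusters, gives $\alpha_\infty^*\ge\phi_r$.

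For the converse, linear programming duality provides integer weights $w_v\ge0$, not all zero, such that
$$\sum_{v\in U}w_v\ \le\ \phi_r\sum_vw_v\qquad\text{for all admissible }U. \tag{3}$$
For an integer $q\ge1$, apply Theorem 2 to the list that contains $q^{|V|-|A|}$ copies of every subset $A\subseteq V$. Let $f_A(v)$ be the sum of $x_i(v)$ over the copies of $A$. By (c) and (d),
$$\sum_A\max_{v\in Q}f_A(v)\le1\ \text{ for all cliques }Q,\qquad \sum_vw_v\sum_Af_A(v)\ge\alpha_\infty^*\sum_vw_v. \tag{4}$$

At site $v$, the sets $A$ and $A\cap B(v,r)$ look the same. If they are different sets, the second has at least $q$ times as many copies. Then (b) and (c) give $f_A(v)\le1/q$. Letting $q\to\infty$ along a subsequence, we obtain a solution of (4) with
$$f_A(v)=0\quad\text{unless}\quad v\in A\subseteq B(v,r). \tag{5}$$

Put $a_v=\sum_Af_A(v)$. Appendix B constructs a random admissible set $U$ with
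$$\Pr[v\notin U]\le\Delta(1-a_v)\qquad\text{for all }v,$$
and, if $G$ is chordal, one with $\Pr[v\in U]=a_v$. Taking expectations in (3) and using (4) proves both claims. ∎

**Corollary 2.** *Let $\mathcal G$ be a family of layouts of bounded degree. The following are equivalent.*

1) *For every $\epsilon>0$, some fixed number of rounds achieves the fraction $1-\epsilon$ on $G^{(m)}$ for all $G\in\mathcal G$ and all $m$.*

2) *$\inf_{G\in\mathcal G}\phi_r(G)\to1$ as $r\to\infty$.*

The second condition is known in graph theory as fractional fragility [12], or strong hyperfiniteness [13]. Expanders fail it, and grids satisfy it.

For example, take a square grid and silence every $(d+1)$-th row and column, with random offsets. This shows $1-\phi_r\le2/(d+1)$. On the other hand, any $r+2$ consecutive sites of a row must include a silent one, so $1-\phi_r\ge1/(2d+1)$. The loss on a large grid is therefore $\Theta(1/d)$, independently of its size.

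## VII. Sparse Gaussian Networks

In the networks of Section V, each receiver hears many transmitters. We now show that, in the Gaussian model, logarithmically many rounds are needed even at constant degree.

**Theorem 5** (Sparse Networks)**.** *Let $G$ be a $\Delta$-regular graph on $K$ vertices. Suppose that all eigenvalues of its adjacency matrix, other than the one for the constant vector, have modulus at most $\lambda\Delta$, where $\Delta^{-1/2}\le\lambda<1$. If $\Delta^{4d+2}\le K$, then every strategy with $d$ rounds on the Gaussian network $G^{(1)}$ has a state in which*
$$\sum_kR_k\le8\lambda^{1/12}K\qquad\text{and}\qquad C_{sum}\ge\frac K2\log_2\big(1+\lambda^{-1/4}\big).$$

*Proof:* See Appendix D. ∎

By Friedman's theorem [14], for fixed $\Delta\ge5$, a random $\Delta$-regular graph satisfies the hypothesis with $\lambda=2/\sqrt\Delta$ with probability tending to one. Fix any $\alpha>0$ and any slack of a constant number of bits per user. For large enough $\Delta$, achieving $\alpha$ then requires $\Omega(\log K)$ rounds on almost every $\Delta$-regular connectivity. Theorem 5 does not bound $\alpha^*$ itself, because Definition 1 permits a slack that grows with $\Delta$.

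The proof rests on the following inequality, which holds for arbitrary codebooks.

**Lemma 4.** *Let $X_0,\dots,X_k$ be independent random vectors in $\mathbb R^N$, each taking finitely many values, with $\mathbb E\|X_0\|^2\le N$. Let $Z$ be an independent standard Gaussian vector. For $s>0$ and $0\le\gamma\le s$, put*
$$M_i=\mathbb E\,\mathrm{Cov}\big(X_i\mid\sqrt sX_i+Z\big),\qquad\Sigma=\gamma\sum_{i=1}^kM_i,\qquad\kappa=1+\frac{k\gamma^2}{s^2}.$$
*Then, for every $P\ge0$ and with information in nats,*
$$\frac1NI\Big(X_0;\sqrt PX_0+\sqrt\gamma\sum_{i=1}^kX_i+Z\Big)\ \le\ \frac s2+\sqrt{\frac PN\operatorname{tr}\big[M_0(I+\Sigma/\kappa)^{-1}\big]} .$$

*Proof:* See Appendix C. ∎

The matrix $M_i$ describes the part of codeword $i$ that cannot be estimated at signal-to-noise ratio $s$. The lemma says that these parts add up like noise, even if the interferers use a common lattice.

## VIII. Conclusions

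For general interference networks, $d$ rounds of message passing guarantee a fraction $K^{-\Theta(1/d)}$ of the sum-capacity. In the worst case, no coding scheme improves on cluster scheduling by more than a constant factor in the number of rounds. In dense networks, the loss is governed by how well the layout can be cut into small pieces. We have not optimized the constants in Theorem 3. It remains open whether the normalized sum-capacity, with unrestricted slack, tends to one uniformly over connectivities of bounded degree as $d$ grows.

## Appendix A
## Proof of the Upper Bound in Theorem 3

We use the classical greedy construction of graphs of large girth [15]. Let $k\ge10$, $\ell\ge2$ and $t\ge1$ be integers. On $\nu_0=2k^\ell$ vertices, take an edge-maximal graph with maximum degree at most $k$ and no cycle of length at most $\ell$.

Any two vertices of degree less than $k$ are within distance $\ell-1$, since otherwise they could be joined. So there are at most $1+k+\dots+k^{\ell-1}\le k^\ell$ such vertices. The number of edges $\mu_0$ therefore satisfies
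$$\tfrac12k^{\ell+1}\le\mu_0\le k^{\ell+1},\qquad \frac{\nu_0+1}{\mu_0}\le\frac5k .$$

Replace each edge by a path of length $t$. The new graph has $t\mu_0$ edges, $\nu_0+(t-1)\mu_0$ vertices, and no cycle of length at most $\ell t$. Lemma 3 gives
$$\alpha_K^*(d)\le1-\frac{1-5/k}{t}\qquad\text{whenever }\ \ell t\ge4d\ \text{ and }\ K\ge2t^3k^{3\ell+3}. \tag{6}$$

Put $y=(\ln K)/d$. We must show $\alpha_K^*(d)\le e^{-y/800}$.

*1) $y\ge70$:* Take $t=1$, $\ell=4d$ and $k=\lfloor(K/2)^{1/(15d)}\rfloor$. Since $3\ell+3\le15d$, the conditions of (6) hold. Also $k\ge\frac12e^{y/15}\ge10$. Hence
$$\alpha_K^*(d)\le5/k\le10e^{-y/15}\le e^{-y/30}.$$

*2) $y<70$:* Take $k=10$, $\ell=\lfloor(\ln K)/40\rfloor$ and $t=\lceil4d/\ell\rceil$. For large $K$, we have $\ell\ge\max\{2,(\ln K)/80\}$ and $t\le4K^{1/4}$. Thus
$$2t^3k^{3\ell+3}\le128000\,K^{0.93}\le K .$$
Moreover $t\le320/y+1\le390/y$. By (6),
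$$\alpha_K^*(d)\le1-\frac1{2t}\le1-\frac y{780}\le e^{-y/800}.\qquad ∎$$

## Appendix B
## The Random Sets Used in Theorem 4

Let $\Omega$ be the set of pairs $(A,t)$ with $A\subseteq V$ and $0<t\le1$, with Lebesgue measure on each interval. Put
$$\Omega_v=\{(A,t):t\le f_A(v)\}.$$
Then $|\Omega_v|=a_v$, and (4) says that $|\bigcup_{v\in Q}\Omega_v|\le1$ for each clique $Q$.

We assign points $p_v\in\Omega_v$ to the sites of a random set $U$, in such a way that adjacent sites of $U$ get the same point. Such a set is admissible. Indeed, two sites $u,v$ in one component share a point $(A,t)$, and (5) gives $u\in A\subseteq B(v,r)$.

### *A. General graphs*

We use correlated sampling, as in [16]. Draw an infinite sequence of independent uniform points of $\Omega$. If $a_v=0$, exclude $v$ from $U$; the required bound is then trivial. Otherwise, let $p_v$ be the first point in the union of $\Omega_u$ over $u\in B(v,1)$, and put $v$ in $U$ if $p_v\in\Omega_v$.

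If $u,v\in U$ are adjacent, each of $p_u,p_v$ comes no later than the other, so they coincide. For every neighbor $u$ of $v$ we have $|\Omega_u\setminus\Omega_v|\le1-a_v$. Therefore
$$\Pr[v\notin U]\ \le\ \frac{\Delta(1-a_v)}{a_v+\Delta(1-a_v)}\ \le\ \Delta(1-a_v).$$

### *B. Chordal graphs*

For a clique $Q$, draw $p$ with density one on $\bigcup_{v\in Q}\Omega_v$, and let $p$ be a blank symbol with the remaining probability. For $v\in Q$, set $p_v=p$ if $p\in\Omega_v$, and let $p_v$ be blank otherwise. Call the resulting joint law $\mathsf P_Q$. Its marginal on a sub-clique $Q'$ is $\mathsf P_{Q'}$.

We glue these laws in the standard way [17]. Since $G$ is chordal, its vertices can be ordered so that the earlier neighbors of each $v$ form a clique $Q_v$. In this order, draw $p_v$ from its conditional law under $\mathsf P_{Q_v\cup\{v\}}$, given the values on $Q_v$. By induction, every clique $Q$ has law $\mathsf P_Q$.

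Let $U$ be the set of sites that are not blank. Adjacent sites of $U$ have the same point, and $\Pr[v\in U]=a_v$. ∎

## Appendix C
## Proof of Lemma 4

Let $W=\sqrt\gamma\sum_{i\ge1}X_i+Z$. All densities below are finite Gaussian mixtures, which justifies differentiation and integration by parts. The score of $W$ is $-\mathbb E[Z\mid W]$. Its second-moment matrix is the Fisher information matrix $J(W)$.

### *A. The interference has small Fisher information*

We show that
$$J(W)\preceq(I+\Sigma/\kappa)^{-1}. \tag{7}$$
As in [18], [19], we write the score as a conditional expectation of a more convenient vector.

Let $\theta=\sqrt{\gamma/s}$, and let $\xi_1,\dots,\xi_k$ be fresh independent standard Gaussian vectors. For $i\ge1$, define
$$Z_i=\theta Z+\sqrt{1-\theta^2}\,\xi_i,\qquad T_i=\sqrt sX_i+Z_i,\qquad e_i=X_i-\mathbb E[X_i\mid T_i].$$
Each $Z_i$ is standard Gaussian, so $\mathrm{Cov}(e_i)=M_i$. We can write
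$$W=\theta T_i+(Z-\theta Z_i)+\sqrt\gamma\sum_{j\ge1,\,j\ne i}X_j .$$
The last two terms are jointly independent of $(X_i,Z_i)$. Hence $\mathbb E[e_i\mid W]=0$. For every fixed matrix $\Theta$, the vector
$$F=Z+\Theta\sqrt\gamma\sum_{i\ge1}e_i$$
thus satisfies $\mathbb E[F\mid W]=\mathbb E[Z\mid W]$. It follows that $J(W)\preceq\mathbb E[FF^T]$.

Since $e_i$ is orthogonal to $T_i$, we have $\mathbb E[e_iZ_i^T]=-\sqrt sM_i$. Therefore $\mathbb E[e_iZ^T]=-\sqrt\gamma M_i$. Decompose
$$e_i=-\sqrt\gamma M_iZ+\psi_i(Z)+\zeta_i,$$
where $\zeta_i=e_i-\mathbb E[e_i\mid Z]$, and $\psi_i$ is the part of $\mathbb E[e_i\mid Z]$ of Hermite degree at least two. The three terms are uncorrelated, also across different values of $i$.

Given $Z$, the $\zeta_i$ are independent and have mean zero. Hence $\mathrm{Cov}(\sqrt\gamma\sum_i\zeta_i)\preceq\Sigma$.

The function $\mathbb E[e_i\mid Z]$ is obtained from $\mathbb E[e_i\mid Z_i]$ by multiplying its Hermite component of degree $j$ by $\theta^j$. Hence $\mathrm{Cov}(\psi_i)\preceq\theta^4M_i$. By the Cauchy–Schwarz inequality, $\mathrm{Cov}(\sqrt\gamma\sum_i\psi_i)\preceq k\theta^4\Sigma$.

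Since $\kappa=1+k\theta^4$, we obtain
$$\mathbb E[FF^T]\preceq(I-\Theta\Sigma)(I-\Theta\Sigma)^T+\kappa\,\Theta\Sigma\Theta^T .$$
The choice $\Theta=(\Sigma+\kappa I)^{-1}$ gives (7).

### *B. Small Fisher information limits the rate*

This step is a transport estimate in the spirit of [20], [21]. Put $\Gamma=I+\Sigma/\kappa$. Let $X$ be centered, finitely valued, and independent of $X_1,\dots,X_k,Z$. Let $\rho_t$ be the score of $W+tX$, evaluated at $W+tX$.

The vector $\rho_t$ is the conditional expectation of the score of $W$ given $W+tX$. By (7), $\mathbb E[\rho_t\rho_t^T]\preceq\Gamma^{-1}$. Integration by parts and the Cauchy–Schwarz inequality give
$$\frac{d}{dt}h(W+tX)=-\mathbb E[\rho_t^TX]\le\sqrt{\mathbb E[\rho_t^T\Gamma\rho_t]\;\mathbb E[X^T\Gamma^{-1}X]}\le\sqrt{N\operatorname{tr}[\Gamma^{-1}\mathrm{Cov}(X)]}.$$
Integrating from $0$ to $\sqrt P$,
$$I(X;\sqrt PX+W)\le\sqrt{NP\operatorname{tr}[\Gamma^{-1}\mathrm{Cov}(X)]}. \tag{8}$$

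Finally, let $Y=\sqrt PX_0+W$ and $T_0=\sqrt sX_0+Z_0$, with fresh standard Gaussian noise $Z_0$. Then
$$I(X_0;Y)\le I(X_0;T_0)+I(X_0;Y\mid T_0),\qquad I(X_0;T_0)\le Ns/2 .$$
Apply (8) to the centered conditional law of $X_0$ given $T_0$. By Jensen's inequality, $I(X_0;Y\mid T_0)\le\sqrt{NP\operatorname{tr}[\Gamma^{-1}M_0]}$. ∎

## Appendix D
## Proof of Theorem 5

### *A. The states*

Put
$$s=\lambda^{1/12},\qquad P=\lambda^{-1/4},\qquad\gamma=\frac{s}{\Delta\sqrt\lambda}\le s .$$
Give the users independent uniform signs $\sigma_v\in\{\pm1\}$. In the state $H^\sigma$, all direct gains equal $P$. A cross link between $u$ and $v$ has gain $\gamma$ if $\sigma_u\ne\sigma_v$, and gain zero otherwise.

Users of the same sign do not interfere, and one sign class has at least $K/2$ members. So the claimed bound on $C_{sum}$ holds for every $\sigma$.

Fix a block length $n$. Regard the signals as vectors in $\mathbb R^N$, with $N=2n$, scaled so that the noise is standard and $\mathbb E\|X_v\|^2\le N$. Let $M_v$ be the matrix of Lemma 4 for the codebook that $\mathsf T_v$ chooses. It depends only on the signs in $B(v,2d)$, and it is unchanged when all signs are reversed.

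For $N\times N$ matrices, write $\langle F,F'\rangle=\frac1N\operatorname{tr}(F^TF')$ and $\|F\|^2=\langle F,F\rangle$. We have $\operatorname{tr}M_v\le N$ and $0\preceq M_v\preceq I/s$. Hence $\|M_v\|^2\le1/s$.

Let $\mathbf A$ be the adjacency matrix of $G$ divided by $\Delta$, and define
$$\bar M_v=\sum_u\mathbf A_{vu}(1-\sigma_u\sigma_v)M_u\succeq0 .$$
At receiver $v$, Lemma 4 applies with $\Sigma=\frac12\gamma\Delta\bar M_v$ and $\kappa\le1+1/(\Delta\lambda)\le2$. With $\beta=s/(4\sqrt\lambda)$, it gives
$$\frac1NI(X_v;Y_v)\le\frac s2+\sqrt{P\,\big\langle M_v,(I+\beta\bar M_v)^{-1}\big\rangle}. \tag{9}$$

### *B. Every receiver sees nearly the same interference*

This step is related to correlation decay for local algorithms [22]. For a random family $F=(F_v)$ of matrices, let $\|F\|_*^2=\mathbb E_\sigma\frac1K\sum_v\|F_v\|^2$. Put
$$M_*=\frac1K\sum_uM_u,\qquad M_\sigma=\frac1K\sum_u\sigma_uM_u,\qquad\mathbf A'_{vu}=\mathbf A_{vu}-\frac1K .$$
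The matrix $\mathbf A'$ has operator norm at most $\lambda$, and
$$\bar M_v-M_*=\sum_u\mathbf A'_{vu}M_u-\sigma_v\sum_u\mathbf A'_{vu}\sigma_uM_u-\sigma_vM_\sigma .$$
Each of the first two terms has $\|\cdot\|_*$-norm at most $\lambda/\sqrt s$.

For the third term, note that $\sigma_uM_u$ has mean zero, by the symmetry under reversing all signs. Also, $\sigma_uM_u$ and $\sigma_vM_v$ are independent when $u$ and $v$ are more than $4d$ apart. A ball of radius $4d$ has at most $\Delta^{4d+1}$ vertices, so
$$\mathbb E_\sigma\|M_\sigma\|^2\le\frac{\Delta^{4d+1}}{Ks}\le\frac1{\Delta s}\le\frac{\lambda^2}s .$$
Altogether,
$$\|\bar M-M_*\|_*\le3\lambda/\sqrt s. \tag{10}$$

### *C. The sum-rate*

The resolvent identity gives
$$\big\|(I+\beta\bar M_v)^{-1}-(I+\beta M_*)^{-1}\big\|\le\beta\|\bar M_v-M_*\| .$$
Moreover,
$$\frac1K\sum_v\big\langle M_v,(I+\beta M_*)^{-1}\big\rangle=\big\langle M_*,(I+\beta M_*)^{-1}\big\rangle\le\frac1\beta .$$
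Combining these with (10) and the Cauchy–Schwarz inequality,
$$\mathbb E_\sigma\frac1K\sum_v\big\langle M_v,(I+\beta\bar M_v)^{-1}\big\rangle\le\frac1\beta+\frac{3\beta\lambda}s\le\frac{5\sqrt\lambda}s .$$

Since $P\sqrt\lambda/s=s^2$, Jensen's inequality bounds the average of (9) by $(\frac12+\sqrt5)s$ nats per real dimension. This is less than $8s$ bits per channel use, for every block length. There are finitely many states $H^\sigma$, so Fano's inequality gives $\mathbb E_\sigma\sum_vR_v\le8sK$. Some $\sigma$ therefore has sum-rate at most $8\lambda^{1/12}K$. ∎

## References

[1] V. Aggarwal, Y. Liu and A. Sabharwal, "Sum-capacity of interference channels with a local view: Impact of distributed decisions," arXiv:0910.3494, 2009.

[2] V. Aggarwal, A. S. Avestimehr and A. Sabharwal, "On achieving local view capacity via maximal independent graph scheduling," *IEEE Trans. Inf. Theory*, 2011; arXiv:1004.5588.

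[3] P. E. Santacruz, V. Aggarwal and A. Sabharwal, "Leveraging physical layer capabilities: Distributed scheduling in interference networks with local views," arXiv:1310.6443, 2013.

[4] D. T.-H. Kao and A. Sabharwal, "Two-user interference channels with local views: On capacity regions of TDM-dominating policies," *IEEE Trans. Inf. Theory*, 2013.

[5] M. H. L. Bodlaender, M. M. Halldórsson, C. Konrad and F. Kuhn, "Brief announcement: Local independent set approximation," *Proc. PODC*, 2016.

[6] Y.-J. Chang and Z. Li, "The complexity of distributed approximation of packing and covering integer linear programs," arXiv:2305.01324, 2023.

[7] F. Kuhn, T. Moscibroda and R. Wattenhofer, "Local computation: Lower and upper bounds," *J. ACM*, 2016.

[8] G. Calinescu, H. Karloff and Y. Rabani, "Approximation algorithms for the 0-extension problem," *Proc. SODA*, 2001.

[9] M. Mendel and A. Naor, "Ramsey partitions and proximity data structures," *J. Eur. Math. Soc.*, 2007.

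[10] N. Linial and M. Saks, "Low diameter graph decompositions," *Combinatorica*, 1993.

[11] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[12] Z. Dvořák, "Sublinear separators, fragility and subexponential expansion," *European J. Combin.*, 2016.

[13] G. Elek, "Uniform local amenability implies Property A," arXiv:1912.00806, 2019.

[14] J. Friedman, "A proof of Alon's second eigenvalue conjecture and related problems," *Mem. Amer. Math. Soc.*, 2008.

[15] P. Erdős and H. Sachs, "Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl," *Wiss. Z. Univ. Halle*, 1963.

[16] J. Kleinberg and É. Tardos, "Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields," *J. ACM*, 2002.

[17] N. N. Vorob'ev, "Consistent families of measures and their extensions," *Theory Probab. Appl.*, 1962.

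[18] A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon," *Information and Control*, 1959.

[19] S. Artstein, K. Ball, F. Barthe and A. Naor, "Solution of Shannon's problem on the monotonicity of entropy," *J. Amer. Math. Soc.*, 2004.

[20] F. Otto and C. Villani, "Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality," *J. Funct. Anal.*, 2000.

[21] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[22] Á. Backhausz, B. Szegedy and B. Virág, "Ramanujan graphings and correlation decay in local algorithms," *Random Structures & Algorithms*, 2015.
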